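\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\frkn}{\mathfrak{N}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Las}{L^{\mathrm{As}}}
\newcommand{\Lp}{{}_{c}L^{\mathrm{As}}_{p}}
\newcommand{\ee}{\mathbf{e}}
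\newcommand{\one}{\mathbf{1}}
\newcommand{\rsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[An elementary construction of $p$-adic Asai $L$-functions]{An elementary construction of $p$-adic Asai $L$-functions of Bianchi modular forms at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic $L$-functions, Bianchi modular forms, Asai $L$-functions, modular symbols}

\begin{abstract}
Let $p$ be an odd prime and $\Psi$ a cuspidal Bianchi eigenform of small slope at $p$. Deo proved that the twisted critical values of the Asai $L$-function of $\Psi$ are interpolated by an admissible $p$-adic distribution. We give a short proof of this theorem, with the same interpolation formula. The distribution is defined directly by additive twists of the Asai series. We bound its moments in terms of the periods of $\Psi$ between cusps, using Stokes' theorem on one ideal triangle and summation by parts. The proof needs no Siegel units, Eisenstein classes, Euler system norm relations or congruences between cohomology classes.
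\end{abstract}
\maketitle

\section{Introduction}
A cyclotomic $p$-adic $L$-function is a distribution on $\Zp^\times$ whose integrals against the characters $x^j\theta(x)$, with $\theta$ of finite order, are critical values of a complex $L$-function. These values dictate the integral of a polynomial of small degree over any disc. The work in a construction is to prove that such integrals are algebraic and to bound them $p$-adically as the disc shrinks.

Coates and Perrin-Riou \cite{CPR} conjectured that $p$-adic $L$-functions exist for a large class of motives. For the Asai $L$-function of a Bianchi eigenform $\Psi$, Ghate \cite{Gha} proved algebraicity results, and Loeffler--Williams \cite{LW} constructed a $p$-adic measure when $\Psi$ is ordinary at $p$. Namikawa \cite{Nam} extended their work to CM fields. The non-ordinary small slope case is due to Deo \cite{Deo}.

Deo starts from the Asai--Eisenstein elements of \cite{LW}. These rest on Siegel units and on Kings' interpolation of Eisenstein classes \cite{Kin}, and they come with norm relations and a Rankin--Selberg formula. Following Loeffler--Zerbes \cite{LZ}, he proves congruences among them on locally symmetric spaces of mixed level, and then glues a family of polynomials. Rockwood \cite{Roc} and Dimitrakopoulou--Rockwood \cite{DR} derive congruences of this kind from branching laws, for spherical pairs and for $\mathrm{GL}_3$ respectively. They too work with norm-compatible towers of cohomology classes.

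In this article we prove Deo's theorem without these tools. Besides the basic theory of Hecke operators, we quote two results: the Eichler--Shimura--Harder construction of the modular symbol of $\Psi$, and the extension criterion of Amice--V\'elu and Vi\v sik. They correspond to the two inputs of the classical construction for elliptic modular forms \cite{MTT}.

\subsection{The main result}
Fix an odd prime $p$ and embeddings of $\overline\QQ$ into $\CC$ and $\overline\QQ_p$, and normalize $v_p(p)=1$. Let $F$ be an imaginary quadratic field of discriminant $-D$, and put $\sqrt{-D}=i\sqrt D$. Let $\frkn\subset\OO_F$ be an ideal divisible by every prime above $p$, and write $\frkn\cap\ZZ=N\ZZ$ with $N>0$. Thus $p\mid N$.

Let $\Psi$ be a normalized cuspidal Bianchi eigenform of weight $(k,k)$, $k\ge0$, and level $U_{F,1}(\frkn)$, as in \cite{LW,Deo}. Denote its Hecke eigenvalues by $c(\mathfrak m,\Psi)$ and put $a_n=c(n\OO_F,\Psi)$. The $a_n$ grow at most polynomially, and $a_{pn}=a_pa_n$. Let $\epsilon$ be the Dirichlet character modulo $N$ obtained by restricting the nebentypus, so that $\epsilon(d)=0$ if $(d,N)>1$. For a primitive Dirichlet character $\theta$, the Asai $L$-function is
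\[
\Las(\Psi,\theta,s)=\sum_{d\ge1}\epsilon(d)\theta(d)^2d^{2k+2-2s}\cdot\sum_{n\ge1}a_n\theta(n)n^{-s}.
\]

Let $F'$ be the number field generated over $F$ by the Hecke and diamond eigenvalues, and let $E/\Qp$ be a finite extension containing it. We identify $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^\times$ by the cyclotomic character $\chi$. Let $\Delta$ be its torsion subgroup and $\gamma_0$ a topological generator of $1+p\Zp$. The space of \emph{$h$-admissible distributions} is
\[
\HH_{E,h}(\Gamma)=\Big\{\sum_{\sigma\in\Delta}\sum_{n\ge0}c_{n,\sigma}\,\sigma\,(\gamma_0-1)^n:\ c_{n,\sigma}\in E,\ |c_{n,\sigma}|_p=O(n^h)\Big\}.
\]
We write $\Omega_\Psi$ for the period of $\Psi$ (Theorem \ref{ESH}), and $G(\theta)=\sum_{t\bmod p^r}\theta(t)\exp(2\pi it/p^r)$ when $\theta$ has conductor $p^r$.

\begin{thmx}[Theorem \ref{growth}, Theorem \ref{interp}]\label{thmA}
Suppose that $h=v_p(a_p)<k+1$, and let $c>1$ be an integer prime to $N$. There is a unique $\Lp(\Psi)\in\HH_{E,h}(\Gamma)$ such that, for $0\le j\le k$ and $\theta$ of conductor $p^r$ with $r\ge0$,
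\[
\Lp(\Psi)(\chi^j\theta)=
\begin{cases}
\dfrac{C(j,\theta)\,G(\theta)}{\Omega_\Psi}\,\mathfrak e_p(j,\theta)\,\Las(\Psi,\overline\theta,j+1)&\text{if }(-1)^j\theta(-1)=1,\\[1em]
0&\text{if }(-1)^j\theta(-1)=-1.
\end{cases}
\]
Here $\mathfrak e_p(j,\theta)$ is $a_p^{-r}$ if $r\ge1$ and $1-p^j/a_p$ if $r=0$, and
\[
C(j,\theta)=\frac{(-1)^{k+1}p^{jr}\,j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}}\big(c^2-c^{2j-2k}\epsilon(c)^{-1}\theta(c)^2\big)\neq0.
\]
\end{thmx}

\begin{rem}
For $h>0$ and $(c,6)=1$ this is \cite[Theorem A]{Deo}, with the explicit factor of \cite[Section 6]{Deo}. The prime $p$ may be split, inert or ramified in $F$. Deo goes on to remove $c$ and to construct signed $p$-adic $L$-functions, under further hypotheses. Those applications use the distribution only through its growth and interpolation properties, and we do not repeat them.
\end{rem}

\subsection{Outline of the construction}
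Let $\sum b_nn^{-s}$ be the Asai series multiplied by a smoothing factor at $c$. We define the integral of $x^j$ over $t+p^r\Zp$ to be a normalized value at $s=j+1$ of
\[
\sum_{n\ge1}b_n\big(\exp(2\pi int/p^r)+(-1)^j\exp(-2\pi int/p^r)\big)n^{-s}.
\]
Additivity follows from $b_{pn}=a_pb_n$, and interpolation is a Gauss sum identity.

Algebraicity and growth come from Proposition \ref{key}, a statement about closed $1$-forms $\eta_v$ on the upper half-plane indexed by $v\in\ZZ^2$. If the periods of these forms lie in a $\ZZ[1/c]$-module $R$, then their smoothed Rankin--Selberg integral at $s=0$ lies in $\frac\pi3R$, whatever their level. The integral of any polynomial $f$ of degree $\le k$ over $t+p^r\Zp$ is $(\pi\Omega_\Psi a_p^{r})^{-1}$ times such a value. For $f=((x-t)/p^r)^l$, the periods in question are periods of $\Psi$ against polynomials that do not involve $t$ or $r$. This gives the required bound directly, so the twists $j$ never have to be compared with each other.

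Several ideas here are borrowed. Restricting $\Psi$ to a half-plane and unfolding is the method of \cite{Gha}. The translated half-planes and the level $Np^{2r}$ are those of \cite{LW}, and the smoothing at $c$ is that of Kato \cite{Kat}. Balasubramanyam--Ghate--Vangala \cite{BGV}, following Panchishkin and \cite{CPR}, used additive twists of the Asai series to define complex distributions in the range of convergence; they left boundedness as a conjecture. The use of Stokes' theorem is modelled on Haberland's formula \cite{Hab}. The sums over sectors that it produces are values of the Shintani cocycle \cite{Sol,CDG,Ste}, and they are integral for the reason found by Cassou-Nogu\`es \cite{CN}. We prove everything that we use from this paragraph.

\subsection{Plan of the article}
Section \ref{prelim} states the two quoted results. Section \ref{integrality} proves the integrality statement and does not involve Bianchi forms. In Section \ref{construction} we construct the distribution and prove Theorem \ref{thmA}.

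\section{Preliminaries on Bianchi modular symbols and distributions}\label{prelim}

\subsection{Setup and notations}
Put $\ee(z)=\exp(2\pi iz)$, $\mathcal D=\sqrt{-D}\,\OO_F$ and $\OO=F'\cap\OO_E$. Choose $\rho\in\OO_F$ with $\rho-\bar\rho=\sqrt{-D}$. We embed the upper half-plane $\hh$ in $\hh_3=\{(z,y)\in\CC\times\RR_{>0}\}$ by $x+iy\mapsto(x,y)$; this respects the actions of $\SL(\RR)\subset\SL(\CC)$. For $\lambda\in\QQ$, put
\[
T_\lambda=\begin{pmatrix}1&\lambda\rho\\0&1\end{pmatrix},\qquad
\iota_\lambda=T_\lambda|_{\hh}\colon\ x+iy\longmapsto(x+\lambda\rho,y).
\]
Let $\mathcal P$ be the space of $P\in\CC[Z,W]$ of degree $\le k$ in each variable. A matrix $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)\in\SL(\CC)$ acts on the right by
\[
(P|g)(Z,W)=(g_3Z+g_4)^k(\bar g_3W+\bar g_4)^k\,P(gZ,\bar gW).
\]

\subsection{Bianchi modular symbols}
Up to signs, binomial coefficients and a power of $y$, the components of $\Psi$ on $\hh_3$ are the Fourier--Bessel series
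\[
\Psi_\nu(z,y)=y\sum_{0\ne\xi\in\mathcal D^{-1}}c(\xi\mathcal D,\Psi)\Big(\frac{i|\xi|}{\xi}\Big)^{\nu}K_\nu(4\pi|\xi|y)\,\ee(\xi z+\bar\xi\bar z),\qquad|\nu|\le k+1.
\]
For $P\in\mathcal P$, define a $1$-form $\omega(P)$ on $\hh_3$ by expanding
\[
P(z+yw,\ \bar z-yw^{-1})\,\big(w^{-1}dz+2\,dy-w\,d\bar z\big)
\]
in powers of $w$ and replacing $w^\nu$ by $\Psi_\nu$. This is the Eichler--Shimura--Harder differential of $\Psi$, written with values in the dual of $\mathcal P$. The rule $(\omega|g)(P)=g^*\big(\omega(P|g^{-1})\big)$ defines a right action of $\SL(\CC)$ on such differentials.

\begin{thm}[Eichler--Shimura--Harder]\label{ESH}\hfill
\begin{enumerate}
\item For $g\in\SL(F)$ and $P\in\mathcal P$, the form $(\omega|g)(P)$ is closed. Its coefficients decay faster than any power of $y$ as $y\to\infty$, uniformly for bounded $z$.
\item Let $g\in\SL(\OO_F)$ have bottom row congruent to $(0,d)$ modulo $\frkn$, with $d\in\ZZ$. Then $\omega|g=\epsilon(d)\,\omega$.
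\item There are a period $\Omega_\Psi\in\CC^\times$ and an integer $\kappa$ such that $\int_\ell\omega(P)\in p^{-\kappa}\Omega_\Psi\OO$ for every geodesic $\ell$ joining two points of $\mathbb P^1(F)$ and every $P\in\mathcal P$ with coefficients in $\OO$.
\end{enumerate}
\end{thm}

See \cite{Hid}, \cite[Section 5]{Gha} and \cite[Sections 1, 2]{Wil} for the differential. Part (3) says that the class of $\omega/\Omega_\Psi$ in $\mathrm H^1_{\mathrm c}$ is defined over $F'$, so that a multiple of it is integral. We take the period of \cite[Theorem 2.18, Proposition 2.20]{LW}.

Since $2K_\nu(x)=\int_0^\infty u^\nu\exp(-x(u+u^{-1})/2)\,du/u$, the coefficient of $dy$ in $\omega(P)$ is
\begin{equation}\label{dy}
y\sum_{0\ne\xi\in\mathcal D^{-1}}c(\xi\mathcal D,\Psi)\int_0^\infty P(Z,W)\,\ee(\xi Z+\bar\xi W)\,\frac{du}u,
\end{equation}
where $Z=z+yw$, $W=\bar z-yw^{-1}$ and $w=iu|\xi|/\xi$.

\begin{rem}
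Sign conventions for the components vary among the references. Ours can be checked directly. Under the substitution in \eqref{dy}, the $\xi$-term of $\omega(P)$ is a constant times the integral over $u$ of the closed form $P(Z,W)\,\ee(\xi Z+\bar\xi W)\,dZ\wedge dW$, so it is closed.
\end{rem}

\subsection{Admissible distributions}
The following criterion is due to \cite{AV,Vis}; see also \cite[Section II.3]{Col}.

\begin{thm}[Amice--V\'elu, Vi\v sik]\label{AVV}
Let $0\le h<k+1$, and let $\mu$ be an $E$-valued linear form on the locally polynomial functions of degree $\le k$ on $\Zp^\times$. Suppose that
\[
rh+v_p\Big(\int_{t+p^r\Zp}\Big(\frac{x-t}{p^r}\Big)^l d\mu\Big)
\]
is bounded below for $r\ge1$, $t\in\ZZ\smallsetminus p\ZZ$ and $0\le l\le k$. Then there is a unique element of $\HH_{E,h}(\Gamma)$ whose value at $\chi^j\theta$ is $\int_{\Zp^\times}x^j\theta(x)\,d\mu$ for all $0\le j\le k$ and all $\theta$ of finite order.
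\end{thm}

\section{Integrality of Rankin--Selberg integrals}\label{integrality}
In this section $c>1$ and $M\ge1$ are coprime integers, and $R$ is a $\ZZ[1/c]$-submodule of $\CC$. Elements of $\ZZ^2$ are row vectors. A function on $\ZZ^2$ is a \emph{quasi-polynomial} if it is polynomial on each coset of $M\ZZ^2$. Put
\[
\delta=c^2\,\one_{c\ZZ^2}-1.
\]

\subsection{Summation by averaging}
We use a form of Euler summation. An \emph{average} is an operator $Ag(v)=\sum_e m_e\,g(v+e)$ on functions $g\colon\ZZ^2\to\CC$, where $e$ runs over a finite subset of $\ZZ^2$, $m_e\in\ZZ[1/c]$ and $\sum m_e=1$. Averages commute, are closed under composition, and preserve absolutely convergent sums. Call $g$ \emph{summable} if $Ag\in\ell^1(\ZZ^2)$ for some average $A$, and put
\[
\rsum_v g(v)=\sum_vAg(v).
\]
If $B$ is another such average, then $\sum Ag=\sum BAg=\sum Bg$. So $\sum^*$ is well defined. It is linear, extends the usual sum, and is invariant under $v\mapsto v\gamma$ for $\gamma\in\SL(\ZZ)$.

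The function $\delta$ is the sum of the non-trivial characters $\psi$ of $(\ZZ/c)^2$. Grouping them into Galois orbits gives
\[
\delta=\sum_{\varphi\in\Phi}\varphi,
\]
where each orbit sum $\varphi$ is $\ZZ$-valued and $\SL(\ZZ)$ permutes $\Phi$. Call $e\in M\ZZ^2$ \emph{good} for $\varphi$ if $\psi(e)\ne1$ for one, hence every, $\psi$ in the orbit. Good vectors exist because $(c,M)=1$.

\begin{lem}\label{euler}
Let $e,e'$ be good for $\varphi\in\Phi$, and let $f$ be a quasi-polynomial with $f(0)=0$.
\begin{enumerate}
\item The function $\varphi f$ is summable, with sum $0$.
\item Let $S\subset\RR^2$ be a half-open sector bounded by distinct rays through $e$ and $e'$. If $f$ takes values in $R$, then $\varphi f\one_S$ is summable, with sum in $R$.
\item Let $H$ be positively homogeneous of degree $-2s\in\CC$ on $\RR^2\smallsetminus\{0\}$. Suppose that each directional derivative $\partial_e^qH$, $q\ge0$, exists and is bounded on the unit circle. Then $\varphi fH$ is summable. If $H$ is entire in $s$ and these bounds are locally uniform in $s$, then the sum is entire in $s$.
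\end{enumerate}
\end{lem}

\begin{proof}
Put $A_eg(v)=\frac1c\sum_{l=0}^{c-1}g(v+le)$ and $\nabla_eg(v)=g(v+e)-g(v)$. For $\psi$ in the orbit, the polynomial $\sum_{l=0}^{c-1}\psi(e)^lX^l$ vanishes at $X=1$. Hence
\[
A_e(\psi g)=\psi\cdot B\nabla_eg,
\]
where $B$ is a finite linear combination of translations that depends only on $\psi$ and $e$. Let $q>\deg f$.

(1) We have $\nabla_e^qf=0$, so $A_e^q(\varphi f)=0$.

(2) For large $|v|$, the set $v+[0,q]e+[0,q]e'$ misses one of the two closed rays, say the one through $e'$. A segment in this set parallel to $e$ either lies in the other ray or misses it, so $\one_S$ is constant on the segment. Therefore $\nabla_{e'}^q\nabla_e^q(f\one_S)(v)=0$. Thus $A_{e'}^qA_e^q(\varphi f\one_S)$ has finite support, and its values lie in $R$.

(3) A $q$-th difference is bounded by the supremum of the $q$-th derivative on the corresponding segment. By Leibniz's rule and homogeneity, $\nabla_e^q(fH)(v)=O(|v|^{\deg f-2\re s-q})$ as $|v|\to\infty$. The same bound holds for $A_e^q(\varphi fH)$. For $s$ in a bounded set and $q$ large, its sum converges absolutely and uniformly.
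\end{proof}

\subsection{Integration over an ideal triangle}
Call a smooth $1$-form $\eta$ on $\hh$ \emph{rapidly decreasing} if, for each $\gamma\in\SL(\ZZ)$, the coefficients of $\gamma^*\eta$ decay faster than any power of $y$ as $y\to\infty$, uniformly for bounded $x$. Let $\Pi\subset\hh$ be the strip $0\le x\le1$, oriented by $dx\wedge dy$.

\begin{prop}\label{key}
Let $v\mapsto\eta_v$ be a quasi-polynomial on $\ZZ^2$ with values in a finite-dimensional space of closed, rapidly decreasing $1$-forms on $\hh$. Suppose that $\eta_0=0$ and $\gamma^*\eta_v=\eta_{v\gamma}$ for all $\gamma\in\SL(\ZZ)$. Then
\[
\cZ(s)=\sum_{d\ge1}\delta(0,d)\,d^{-2s}\int_\Pi y^{s-1}dx\wedge\eta_{(0,d)}
\]
converges for large $\re s$ and extends to an entire function. If $\int_\ell\eta_v\in R$ for all $v$ and all geodesics $\ell$ joining two points of $\mathbb P^1(\QQ)$, then
\[
\cZ(0)\in\tfrac\pi3R.
\]
\end{prop}

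\begin{proof}
For $v=(m,n)\in\RR^2\smallsetminus\{0\}$ and $\tau=x+iy\in\hh$, put $v(\tau)=m\tau+n$ and
\[
y_v=\frac y{|v(\tau)|^2},\qquad
\vartheta_v=\re\Big(\frac{v(\bar\tau)}{v(\tau)}\,\frac{d\tau}y\Big)=\frac{dx}y+2\,d\arg v(\tau).
\]
The last equality follows from $v(\bar\tau)=v(\tau)-2imy$. For $\gamma\in\SL(\ZZ)$ we have $v(\gamma\tau)=(v\gamma)(\tau)/(\gamma_3\tau+\gamma_4)$, so $\gamma^*y_v=y_{v\gamma}$ and $\gamma^*\vartheta_v=\vartheta_{v\gamma}$. All terms with $v=0$ below are taken to be zero.

\smallskip
\emph{Step 1: unfolding.} Let $\TT$ be the ideal triangle with vertices $0,1,\infty$. It is covered by finitely many translates of the standard fundamental domain of $\SL(\ZZ)$, and on that domain
\begin{equation}\label{size}
\tfrac12|v|\le|v(\tau)|\le2y|v|.
\end{equation}
So $y_v^s\vartheta_v$ and its derivatives in $v$ grow at most polynomially at the vertices of $\TT$, locally uniformly in $(v,s)$. For rapidly decreasing $\eta$, the function $H(v)=\int_\TT y_v^s\vartheta_v\wedge\eta$ therefore satisfies all the hypotheses of Lemma \ref{euler}(3), and the integral of the absolute value is $O(|v|^{-2\re s})$.

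Every non-zero $v\in\ZZ^2$ is $(0,d)\gamma$ for a unique $d\ge1$ and a unique $\gamma\in\left(\begin{smallmatrix}1&\ZZ\\0&1\end{smallmatrix}\right)\backslash\SL(\ZZ)$, and then $\delta(v)=\delta(0,d)$. As $\gamma$ runs over $\SL(\ZZ)$, the triangles $\gamma\TT$ cover $\hh$ six times. Hence, for large $\re s$, we have with absolute convergence
\begin{equation}\label{unfold}
6\cZ(s)=\sum_v\delta(v)\int_\TT y_v^s\vartheta_v\wedge\eta_v
=\sum_{\varphi\in\Phi}\ \rsum_v\varphi(v)\int_\TT y_v^s\vartheta_v\wedge\eta_v.
\end{equation}
Write $\eta_v$ in a basis, with quasi-polynomial coefficients. Lemma \ref{euler}(3) shows that the right side is entire.

\smallskip
\emph{Step 2: Stokes' theorem.} Let $e$ be good for $\varphi$, and consider the angle
\[
\alpha_{e,v}(\tau)=\arg\frac{v(\tau)}{e(\tau)}\in[0,2\pi).
\]
It vanishes identically if $v\in\RR_{>0}e$, and nowhere otherwise. So it is smooth in $\tau$. We have $\gamma^*\alpha_{e,v}=\alpha_{e\gamma,v\gamma}$ and $\vartheta_v=\vartheta_e+2\,d\alpha_{e,v}$. Since $\alpha_{e,v}$ is bounded and $\eta_v$ is closed and rapidly decreasing, Stokes' theorem gives
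\begin{equation}\label{stokes}
\int_\TT\vartheta_v\wedge\eta_v=\int_\TT\vartheta_e\wedge\eta_v+2\int_{\partial\TT}\alpha_{e,v}\,\eta_v.
\end{equation}
For a side $\ell$ of $\TT$, with either orientation, put
\[
J(\ell,\varphi,e)=\rsum_v\varphi(v)\int_\ell\alpha_{e,v}\,\eta_v.
\]
This exists by Lemma \ref{euler}(3). Indeed, moving $v$ parallel to $e$ never crosses the ray $\RR_{>0}e$. So $\partial_e\alpha_{e,v}=\im(e(\tau)/v(\tau))$ for all $v\ne0$, and \eqref{size} controls this function and its derivatives.

The first term on the right of \eqref{stokes} is a quasi-polynomial in $v$, so it contributes nothing to \eqref{unfold}, by Lemma \ref{euler}(1). Choosing a good vector $e_\varphi$ for each $\varphi$, we get
\begin{equation}\label{sides}
6\cZ(0)=\sum_{\ell\subset\partial\TT}2\sum_{\varphi\in\Phi}J(\ell,\varphi,e_\varphi).
\end{equation}

\smallskip
\emph{Step 3: reversing the sides.} If $e'$ is also good for $\varphi$, then
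\[
\alpha_{e,v}-\alpha_{e',v}=\alpha_{e,e'}-2\pi\one_S(v),\qquad S=\{v:\alpha_{e,v}<\alpha_{e,e'}\}.
\]
The set $S$ does not depend on $\tau$. It is empty or a half-open sector bounded by the rays through $e$ and $e'$. The functions $v\mapsto\int_\ell\alpha_{e,e'}\eta_v$ and $v\mapsto\int_\ell\eta_v$ are quasi-polynomials, and the second takes values in $R$. By parts (1) and (2) of Lemma \ref{euler}, the class of $J(\ell,\varphi,e)$ in $\CC/2\pi R$ is independent of $e$. Let $J(\ell)\in\CC/2\pi R$ be the sum of these classes over $\varphi\in\Phi$.

Each side $\ell$ is reversed by some $\gamma\in\SL(\ZZ)$, conjugate to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The substitution $v\mapsto v\gamma$ gives
\[
-J(\ell,\varphi,e)=J(\gamma\ell,\varphi,e)=J(\ell,\varphi',e\gamma),\qquad\varphi'(v)=\varphi(v\gamma^{-1}),
\]
and $e\gamma$ is good for $\varphi'$. As $\varphi\mapsto\varphi'$ permutes $\Phi$, we find $2J(\ell)=0$. Now \eqref{sides} says that $6\cZ(0)\in2\pi R$.
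\end{proof}

\section{Additive twists and construction of the $p$-adic distribution}\label{construction}
We return to the hypotheses of Theorem \ref{thmA}.

\subsection{Additive twists}
For $n\ge1$, $\lambda\in\QQ$ and $0\le j\le k$, put
\[
b_n=\sum_{d^2\mid n}\delta(0,d)\,\epsilon(d)\,d^{2k+2}a_{n/d^2},\qquad
L_j(\lambda,s)=\sum_{n\ge1}b_n\,\frac{\ee(n\lambda)+(-1)^j\ee(-n\lambda)}{n^s}.
\]
Only $d$ prime to $p$ contribute to $b_n$, so $b_{pn}=a_pb_n$. For a primitive character $\theta$ of $p$-power conductor, we also have
\begin{equation}\label{smooth}
\sum_{n\ge1}b_n\overline\theta(n)n^{-s}=\big(c^{2k+4-2s}\epsilon(c)\overline\theta(c)^2-1\big)\,\Las(\Psi,\overline\theta,s).
\end{equation}
Let $Q=(Z-W)/\sqrt{-D}$. The following is the only archimedean computation that we need.

\begin{lem}\label{mellin}
For $\lambda\in\QQ$, $0\le j\le k$ and large $\re s$,
\[
\int_\Pi y^{s-1}dx\wedge\iota_\lambda^*\,\omega\big((\lambda-Q)^j\big)=\beta_j(s)\sum_{n\ge1}a_n\,\frac{\ee(n\lambda)+(-1)^j\ee(-n\lambda)}{n^{s+j+1}}.
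\]
Here $\beta_j$ is independent of $\lambda$, is holomorphic and nowhere zero on $\re s>-1$, and satisfies
\[
\beta_j(0)=\pi\,\frac{j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}}.
\]
\end{lem}

\begin{proof}
Use \eqref{dy} with $z=x+\lambda\rho$. Since $Q$ does not depend on $x$, integration over $x$ retains only the $\xi$ of trace zero. These are $\xi=n/\sqrt{-D}$ with $0\ne n\in\ZZ$. For them $w=-\sgn(n)u$, and therefore
\[
\xi Z+\bar\xi W=nQ,\qquad Q=\lambda+i\sgn(n)Y,\qquad\text{where }Y=y(u+u^{-1})/\sqrt D.
\]
So the integral equals
\[
\sum_{n\ne0}a_{|n|}\,\ee(n\lambda)\,(-i\sgn n)^j\int_0^\infty\!\!\int_0^\infty y^s\,Y^j\exp(-2\pi|n|Y)\,dy\,\frac{du}u,
\]
with absolute convergence for large $\re s$. Changing the variable from $y$ to $Y$ gives the formula, with
\[
\beta_j(s)=\frac{D^{(s+1)/2}\,\Gamma(s+j+1)}{i^j\,(2\pi)^{s+j+1}}\int_0^\infty(u+u^{-1})^{-s-1}\,\frac{du}u.
\]
The last integral is the beta integral $\Gamma(\frac{s+1}2)^2/(2\Gamma(s+1))$, which equals $\pi/2$ at $s=0$.
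\end{proof}

\subsection{Construction of the distribution}
We attach a family of forms to each polynomial on each disc.

\begin{lem}\label{family}
Let $t\in\ZZ$ and $r\ge0$, and put $\lambda=t/p^r$ and $M=Np^{2r}$. For each polynomial $f$ of degree $\le k$ there is a family $(\eta_v)$ as in the first two sentences of Proposition \ref{key}, linear in $f$, such that for all $d\ge1$
\begin{equation}\label{axis}
\eta_{(0,d)}=\epsilon(d)\,\iota_{d^2\lambda}^*\,\omega\big(d^{2k}f(t-p^rQ/d^2)\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $g\in\SL(\ZZ)$ has bottom row congruent to $(0,d)$ modulo $M$. Then
\[
T_\lambda\,g\,T_{d^2\lambda}^{-1}=
\begin{pmatrix}
g_1+g_3\lambda\rho&\ g_2+(g_4-g_1d^2)\lambda\rho-g_3d^2\lambda^2\rho^2\\
g_3&g_4-g_3d^2\lambda\rho
\end{pmatrix}.
\]
Both $g_3$ and $g_4-g_1d^2$ are divisible by $M$. So this matrix lies in $\SL(\OO_F)$, with bottom row congruent to $(0,d)$ modulo $N$. Theorem \ref{ESH}(2) gives
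\begin{equation}\label{diamond}
\omega|T_\lambda g=\epsilon(d)\,\omega|T_{d^2\lambda}.
\end{equation}
The case $d=1$ shows that, for any $g\in\SL(\ZZ)$, the differential $\omega|T_\lambda g$ depends only on the bottom row of $g$ modulo $M$.

For $v=(m,n)\in\ZZ^2$ and $f=\sum_jf_jx^j$, put
\[
P_v=\sum_{j=0}^kf_j\,(-p^rQ)^j\,(mZ+n)^{k-j}(mW+n)^{k-j}\in\mathcal P.
\]
This is polynomial in $v$. It satisfies $P_v|\gamma=P_{v\gamma}$ for $\gamma\in\SL(\ZZ)$, because $\gamma Z-\gamma W=(Z-W)/((\gamma_3Z+\gamma_4)(\gamma_3W+\gamma_4))$. If $\gcd(m,n,M)>1$, put $\eta_v=0$; this includes $v=0$. Otherwise choose $g_v\in\SL(\ZZ)$ with bottom row congruent to $v$ modulo $M$, and put
\[
\eta_v=(\omega|T_\lambda g_v)(P_v)\big|_\hh.
\]
Since $\omega|T_\lambda g_v$ depends only on $v$ modulo $M$, this is a quasi-polynomial with values in a finite-dimensional space. The forms are closed and rapidly decreasing by Theorem \ref{ESH}(1). We may take $g_{v\gamma}=g_v\gamma$, so $\gamma^*\eta_v=\eta_{v\gamma}$.

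Finally, $P_{(0,d)}=d^{2k}f(-p^rQ/d^2)$, and the action of $T_{d^2\lambda}^{-1}$ replaces $Q$ by $Q-d^2\lambda$. Thus \eqref{diamond} gives \eqref{axis} when $(d,N)=1$. For other $d$, both sides vanish.
\end{proof}

Let $\cZ_f(s)$ be the entire function that Proposition \ref{key} attaches to this family. For $f=x^j$, the polynomial in \eqref{axis} is $p^{rj}d^{2k-2j}(d^2\lambda-Q)^j$. Apply Lemma \ref{mellin} with $d^2\lambda$ in place of $\lambda$, and sum over $d$. Since $d^{2k-2j-2s}=d^{2k+2}(d^2)^{-s-j-1}$, we obtain
\begin{equation}\label{ZL}
\cZ_{x^j}(s)=p^{rj}\beta_j(s)\,L_j(t/p^r,s+j+1).
\end{equation}
In particular, $L_j(t/p^r,s)$ extends holomorphically to $\re s>j$. We may therefore define, for $t\in\ZZ$, $r\ge0$ and $0\le j\le k$,
\begin{equation}\label{mu}
\int_{t+p^r\Zp}x^j\,d\mu=\frac{p^{rj}}{a_p^r}\cdot\frac{j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}\,\Omega_\Psi}\cdot L_j(t/p^r,j+1).
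\end{equation}
The right side depends on $t$ only modulo $p^r$.

\begin{thm}\label{growth}
The numbers \eqref{mu} lie in $F'$ and define a linear form $\mu$ on the locally polynomial functions of degree $\le k$ on $\Zp$. For all $t\in\ZZ$, $r\ge0$ and $0\le l\le k$,
\[
a_p^r\int_{t+p^r\Zp}\Big(\frac{x-t}{p^r}\Big)^l d\mu\ \in\ \frac1{3p^\kappa D^k}\,\OO.
\]
Hence the restriction of $\mu$ to $\Zp^\times$ determines an element $\mu^\times\in\HH_{E,h}(\Gamma)$.
\end{thm}

\begin{proof}
Orthogonality of additive characters and $b_{pn}=a_pb_n$ give
\[
\sum_{m=0}^{p-1}L_j\Big(\frac{t+mp^r}{p^{r+1}},s\Big)=p^{1-s}a_p\,L_j\Big(\frac t{p^r},s\Big).
\]
At $s=j+1$, this says that \eqref{mu} is additive under subdivision of discs.

By \eqref{ZL}, the value of $\beta_j(0)$ and linearity, every polynomial $f$ of degree $\le k$ satisfies
\[
a_p^r\int_{t+p^r\Zp}f\,d\mu=\frac{\cZ_f(0)}{\pi\,\Omega_\Psi}.
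\]
Take $f=((x-t)/p^r)^l$. The polynomial in \eqref{axis} is then $d^{2k-2l}(-Q)^l$, whose coefficients lie in $D^{-k}\OO$. The map $\iota_{d^2\lambda}$ sends a geodesic with ends in $\mathbb P^1(\QQ)$ to one with ends in $\mathbb P^1(F)$. By Theorem \ref{ESH}(3), the periods of $\eta_{(0,d)}$ along such geodesics lie in
\[
R=p^{-\kappa}D^{-k}\,\Omega_\Psi\OO,
\]
which is a $\ZZ[1/c]$-module because $p\nmid c$. The same holds for every $\eta_v$, since $\eta_{(0,d)\gamma}=\gamma^*\eta_{(0,d)}$. Proposition \ref{key} gives $\cZ_f(0)\in\frac\pi3R$, which is the stated bound.

Each $x^j$ is a rational linear combination of these $f$, so the numbers \eqref{mu} lie in $F'\subset E$. The last assertion follows from Theorem \ref{AVV}, since $h=v_p(a_p)<k+1$.
\end{proof}

\subsection{The interpolation property}
Let $[c^2]\in\Gamma$ be the element with $\chi([c^2])=c^2$. To match the normalization of \cite{Deo}, put
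\[
\Lp(\Psi)=\frac{(-1)^{k+1}}{2\,c^{2k}\epsilon(c)}\,[c^2]\cdot\mu^\times\ \in\ \HH_{E,h}(\Gamma).
\]

\begin{thm}\label{interp}
The distribution $\Lp(\Psi)$ satisfies the formula of Theorem \ref{thmA}, and it is the only element of $\HH_{E,h}(\Gamma)$ that does.
\end{thm}

\begin{proof}
Let $\theta$ have conductor $p^r$, with $r\ge0$. Since $\sum_{t\bmod p^r}\theta(t)\ee(nt/p^r)=G(\theta)\overline\theta(n)$ for all $n\in\ZZ$, equation \eqref{smooth} gives
\begin{multline}\label{gauss}
\sum_{t\bmod p^r}\theta(t)L_j(t/p^r,s)\\
=\big(1+(-1)^j\theta(-1)\big)\,G(\theta)\,\big(c^{2k+4-2s}\epsilon(c)\overline\theta(c)^2-1\big)\,\Las(\Psi,\overline\theta,s).
\end{multline}
If $(-1)^j\theta(-1)=-1$, this vanishes identically. Otherwise it shows that $\Las(\Psi,\overline\theta,s)$ is holomorphic at $s=j+1$, because $c^{2k+2-2j}>1$. In both cases, \eqref{mu} gives
\[
\mu^\times(\chi^j\theta)=\mathfrak e_p(j,\theta)\,\frac{p^{rj}\,j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}\,\Omega_\Psi}\sum_{t\bmod p^r}\theta(t)L_j(t/p^r,j+1).
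\]
For $r\ge1$ this is immediate. For $r=0$, subtract the integral over $p\Zp$ from the integral over $\Zp$.

Now insert \eqref{gauss} at $s=j+1$. To pass from $\mu^\times$ to $\Lp(\Psi)$, multiply by $\frac12(-1)^{k+1}c^{2j-2k}\epsilon(c)^{-1}\theta(c)^2$. The result is the formula of Theorem \ref{thmA}. The factor $C(j,\theta)$ is non-zero because $c^{2j-2k}\le1<c^2$. Uniqueness follows from Theorem \ref{AVV}.
\end{proof}

\end{document}
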